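# The Chebotarev geodesic theorem below $x^{2/3}$, and a new unconditional exponent

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $\mathcal O$ be a maximal order in an indefinite quaternion algebra over $\mathbb Q$, split or not. Let $\Gamma\subset\mathcal O^1$ be a congruence subgroup, and let $\varphi$ be a class function on a congruence quotient of $\Gamma$, with mean $\langle\varphi\rangle$. As in [AR2], put
$$\Psi_\Gamma(x;\varphi)=[\{\pm I\}\Gamma:\Gamma]\sum_{\substack{\{P\}_\Gamma,\ \operatorname{Tr}P>2\\ N(P)\le x}}\varphi(P)\log N(P_0)=\langle\varphi\rangle x+\mathcal E(x),$$
where $P_0$ is the primitive element underlying $P$. Let $\mathrm H(\sigma_0)$ be the statement that $L(s,\chi)\ne0$ for $\Re s>\sigma_0$ and every even primitive quadratic character $\chi$.

**Previous results.** For the modular group, $\mathcal E(x)\ll x^{a+\varepsilon}$ was proved with $a=35/48$ by Iwaniec, $7/10$ by Luo and Sarnak [LS], $71/102$ by Cai, and $25/36$ by Soundararajan and Young [SY]. Acosta Reche [AR1, AR2] extended $25/36$ to all $(\Gamma,\varphi)$. The present records are as follows.

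- Unconditionally, $a=0.69359\ldots$ for all $(\Gamma,\varphi)$ (Acosta Reche [AR3]), and $a=9/13=0.69230\ldots$ for the modular group (Kaneko [Ka]).
- A zero-free half-plane $\Re s>\sigma_0$ gives $a=\frac12+\frac1{7-2\sigma_0}$ [AR3, Ka]. The value $\sigma_0=7/8$ announced in [OA] gives $29/42=0.69047\ldots$.
- The generalized Riemann hypothesis gives $x^{2/3+\varepsilon}$ [SY, AR2].

Proofs of the Riemann hypothesis for Dedekind zeta functions of totally real fields, which includes $\mathrm H(1/2)$, have now been announced [Ax, Li]. Granting them, the bound to beat is $x^{2/3+\varepsilon}$. We improve all three records.

**Theorem 1.** *If $\mathrm H(1/2)$ holds, then for all $(\Gamma,\varphi)$,*
$$\mathcal E(x)\ll x^{2/3}(\log x)^{-\delta}\qquad\text{for every }\ \delta<\frac{11}{24}-\frac4{3\pi}=0.0339\ldots$$

**Theorem 2.** *Unconditionally, for all $(\Gamma,\varphi)$,*
$$\mathcal E(x)\ll x^{307/444+\varepsilon},\qquad 307/444=0.69144\ldots$$
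*If $\mathrm H(\sigma_0)$ holds with $6/7\le\sigma_0\le9/10$, the exponent may be taken to be $\frac12+\frac{17}{114-28\sigma_0}$. For $\sigma_0=7/8$ this is $247/358=0.68994\ldots$.*

Both theorems are new even for the modular group. I have not checked [OA, Ax, Li], so their conclusions appear only as stated hypotheses. The saving over $x^{2/3}$ in Theorem 1 is logarithmic. I do not obtain a power saving there.

Theorem 1 combines three estimates, each of which is critical at $x^{2/3}$:

- the Fouvry–Michel bound for absolute values of Kloosterman sums;
- a form of the Luo–Sarnak spectral bound with no logarithmic loss;
- Soundararajan's upper bound method for moments.

A logarithmic saving at the analogous barrier in the hyperbolic circle problem appears in [CCLR].

Theorem 2 rests on a new estimate, Proposition 8. It beats both the Weil bound and the spectral bound in a range where they coincide.

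**Conventions.** Put $X=\sqrt x$, $\mathcal L=\log X$ and $e(z)=\exp(2\pi iz)$. Implied constants may depend on $\Gamma,\varphi,\varepsilon$. We write $A\lessapprox B$ for $A\ll X^{O(\varepsilon)}B$. Terms that are $O_A(X^{-A})$ for every $A$ are *negligible* and are dropped. A *weight* is a smooth function with bounded derivatives of each order, supported in a fixed compact subset of $(0,\infty)^d$.

We use stationary phase in the following standard form. Let $W$ be a weight, let $\chi$ be real with bounded derivatives, let $|\chi_{yy}|\gg1$ near the support of $W$, and let $Z$ exceed a positive power of $X$. Then, up to a negligible error,
$$\int W(y,\mathbf p)\,e(Z\chi(y,\mathbf p))\,dy=Z^{-1/2}W_1(\mathbf p)\,e(Z\vartheta(\mathbf p)).$$
Here $W_1$ is a weight, and $\vartheta$ has bounded derivatives and equals the critical value of $\chi$ on the support of $W_1$.

## 2. Reduction to sums of Kloosterman sums

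Let $G=\mathrm{SL}_2(\mathbb Z)$ and $U_N=\left(\begin{smallmatrix}1&N\mathbb Z\\0&1\end{smallmatrix}\right)$.

### 2.1. Two quoted facts

First, there are an integer $N$ and a function $f$ on $\mathrm{SL}_2(\mathbb Z/N)$, invariant under conjugation by $\mathrm{GL}_2(\mathbb Z/N)$, such that
$$\Psi_\Gamma(x;\varphi)=\Psi_G(x;f)+O(x^{1/2+\varepsilon}),\qquad\langle f\rangle=\langle\varphi\rangle .$$
A class function with this property is given by [AR2, Theorem 1.2], or by [AR1, Lemma 2.1] in the split case. By [AR2, Corollary 3.12], averaging it over $\mathrm{GL}_2(\mathbb Z/N)$ affects only the traces $n$ for which $\mathbb Q(\sqrt{n^2-4})$ is unramified outside $N$. There are $O(\log x)$ such traces, and each contributes $O(x^{1/2+\varepsilon})$. We may assume that $f$ is real.

Second, for $1\le T\le x^{1/2}(\log x)^{-2}$,
$$\Psi_G(x;f)=\langle f\rangle x+\sum_{|t_j|\le T}b_j\frac{x^{1/2+it_j}}{1/2+it_j}+O\Big(\frac{x\log^2x}T+x^{39/64}\Big),\tag{1}$$
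where the $t_j$ are real and $\sum_{|t_j|\le T}|b_j|\ll T^2$. This is [AR1, Lemma 5.2], combined with Artin induction [AR1, §2] and the upper bound in Weyl's law.

### 2.2. A Dirichlet series

For $n\in\mathbb Z$ and $c\ge1$ put
$$\rho_f(c,n)=\sum_{\substack{a\bmod c\\ a(n-a)\equiv1\ (c)}}f\begin{pmatrix}a&(a(n-a)-1)/c\\c&n-a\end{pmatrix}.$$
This is a sum over $U_1$-conjugacy classes. Write $\rho$ for $\rho_f$ when $f=1$.

Factor $c=mq$ with $m\mid N^\infty$ and $(q,N)=1$. Conjugation by $\operatorname{diag}(q,1)$ and the Chinese remainder theorem give $\rho_f(c,n)=\rho_f(m,n)\rho(q,n)$. Define
$$\lambda(q,n)=\sum_{d\mid q}\mu(d)\rho(q/d,n),\qquad\lambda_f(c,n)=\rho_f(m,n)\lambda(q,n),\qquad\mathcal Z(s,n)=\sum_c\frac{\lambda_f(c,n)}{c^s}.$$

For $n\ge3$ write $n^2-4=D_nv_n^2$ with $D_n$ fundamental, and let $\chi_n$ be the character of $D_n$. Zagier's formula [SY, §2] is
$$\sum_c\frac{\rho(c,n)}{c^s}=\frac{\zeta(s)L(s,\chi_n)}{\zeta(2s)}\sum_{ab\mid v_n}\frac{\mu(a)\chi_n(a)}{a^sb^{2s-1}}.$$
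Use it one Euler factor at a time, with $|\rho_f|\ll\rho$ at the primes dividing $N$. This gives
$$\mathcal Z(s,n)=\frac{L(s,\chi_n)}{\zeta(2s)}\sum_b\frac{\epsilon_n(b)}{b^s},\qquad\sum_b\frac{|\epsilon_n(b)|}{b^{1/2}}\ll\tau(v_n)^2.\tag{2}$$

Let $\psi(n)=\sum_{\operatorname{Tr}P=n}f(P)\log N(P_0)$. The $U_1$-classes inside a class $\{P\}_G$ correspond to primitive vectors $v$ modulo the centralizer of $P$. The lower left entry is $\det(v,Pv)$, a quadratic form of discriminant $n^2-4$. By counting primitive points in a hyperbolic sector, the number of these classes with $0<c\le y$ is asymptotic to $3y\log N(P_0)/(\pi^2\sqrt{n^2-4})$. Taking the residue of $\sum\rho_f(c,n)c^{-s}$ at $s=1$, we get
$$\psi(n)=\frac{\pi^2\phi(N)}{3N}\sqrt{n^2-4}\;\mathcal Z(1,n)\ll n^{1+\varepsilon}.\tag{3}$$

Fix a real smooth dyadic partition of unity $\sum_QV(c/Q)=1$. By Mellin inversion, $\mathcal Z(1,n)=\sum_Q\mathcal Z_Q(n)$, where
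$$\mathcal Z_Q(n)=\sum_c\frac{\lambda_f(c,n)}cV\Big(\frac cQ\Big)=\frac1{2\pi i}\int_{(1/2)}\mathcal Z(s,n)\widetilde V(s-1)Q^{s-1}\,ds.\tag{4}$$
The convexity bound gives $\mathcal Z_Q(n)\ll nQ^{-1/2}$.

### 2.3. Dyadic decomposition

Let $\mathcal P(X)=\sum_{3\le n\le X}\psi(n)=\Psi_G(X^2;f)+O(X^{1+\varepsilon})$. Fix a real even function $\omega$ with $\widehat\omega\in C_c^\infty$ and $\widehat\omega=1$ near $0$. Put
$$\mathcal P_H=\int\mathcal P(X+Hu)\,\omega(u)\,du.$$
For $H\asymp X^{1/4}$, (3) gives $\mathcal P(X)-\mathcal P_H\lessapprox X^{5/4}$.

For $H\asymp X^{0.68}$, truncate smoothly to $|u|\le X^{0.1}$ and insert (1) with $T=X^{0.9}$. After integration by parts, the term $t_j$ contributes
$$\ll|b_j|\,X(1+|t_j|)^{-1}(1+|t_j|H/X)^{-3}.$$
Hence $\mathcal P_H=\langle f\rangle X^2+O(X^{1.32})$.

Finally, $\mathcal P_H-\mathcal P_{2H}=\sum\psi(n)w_0((n-X)/H)$ for a fixed real $w_0$ with $\widehat{w_0}\in C_c^\infty(\mathbb R\setminus\{0\})$. Write $\sqrt{n^2-4}=X+(n-X)+O(1/n)$ in (3). We obtain
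$$\mathcal E(x)\ll X^{1.32}+X\sum_w\sum_{H,Q}|E(H,Q)|,\qquad E(H,Q)=\sum_n\mathcal Z_Q(n)\,w\Big(\frac{n-X}H\Big).\tag{5}$$
Here $w(u)$ is $w_0(u)$ or $uw_0(u)$, and $H,Q$ are dyadic with $X^{1/4}\le H\le X^{0.68}$ and $1\ll Q\le X^{10}$. Terms with $|n-X|>HX^\varepsilon$ are negligible, so $n$ may run over $\mathbb Z$. From now on
$$T=X/H,\qquad K=Q/H,\qquad E=E(H,Q).$$

### 2.4. Poisson summation

Put $\widehat\lambda(c,k)=\sum_{n\bmod Nc}\lambda_f(c,n)e(-kn/Nc)$. Since $\widehat w$ has compact support away from $0$, Poisson summation gives
$$E=\frac1{KQ}\,\Re\sum_{k,c\ge1}\Omega\Big(\frac kK,\frac cQ\Big)\widehat\lambda(c,k)\,e\Big(\frac{kX}{Nc}\Big)\tag{6}$$
for a fixed weight $\Omega$. In particular we may assume $K\gg1$.

We have $\sum_{n\bmod q}\rho(q,n)e(-kn/q)=S(k,k;q)$. Selberg's identity says that $S(k,k;q)=\sum_{d\mid(k,q)}d\,S(k^2/d^2,1;q/d)$. So the corresponding transform of $\lambda(q,\cdot)$ is $S(k^2,1;q)$, and
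$$\widehat\lambda(mq,k)=S\big(k^2\overline{Nm}^{\,2},1;q\big)\sum_{n\bmod Nm}\rho_f(m,n)\,e\Big(\frac{-k\bar qn}{Nm}\Big).\tag{7}$$

For $k=k_0k_1$ with $k_0\mid N^\infty$ and $(k_1,N)=1$, this can be written as
$$\widehat\lambda(c,k)=\frac1N\sum_{\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in U_N\backslash G/U_N}f\begin{pmatrix}k_1a&b\\c&\bar k_1d\end{pmatrix}e\Big(\frac{-k_0(k_1^2a+d)}{Nc}\Big),$$
with $c$ fixed. Indeed, the right side is a sum over $a,d\bmod Nc$ with $ad\equiv1\pmod c$. Its factor modulo $q$ is the Kloosterman sum in (7). Its factor modulo $Nm$ becomes the sum in (7) on taking $k_1a$ and $\bar k_1d$ as new variables and conjugating by $\operatorname{diag}(q,1)$.

Splitting into residue classes and writing $K_1=K/k_0$, we conclude that
$$E\ll\frac1{KQ}\sum_{\substack{k_0\mid N^\infty\\k_0\ll K}}|\Sigma|,\qquad\Sigma=\sum_k\alpha_k\sum_{\substack{\gamma\in U_N\backslash G/U_N\\\gamma\equiv\gamma_0\ (N)}}\Omega\Big(\frac k{K_1},\frac cQ\Big)e\Big(\frac{k_0(kX-k^2a-d)}{Nc}\Big),\tag{8}$$
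where $\gamma_0\in G$ and the coefficients $|\alpha_k|\le1$ may depend on $k_0$.

## 3. The Weil bound and the spectral bound

Put $\eta=1-\frac8{3\pi}$.

**Lemma 3.** $E\ll(HK)^{1/2}\mathcal L^{-\eta+\varepsilon}$.

*Proof.* The sum over $n$ in (7) is $O(m)$, and $\sum_{m\mid N^\infty}m^{-1/4}$ converges. By (6) it suffices to show, uniformly in $k$ and $m$, that
$$\sum_{q\le y,\ (q,N)=1}q^{-1/2}\big|S\big(k^2\overline{Nm}^{\,2},1;q\big)\big|\ll y(\log y)^{-\eta+\varepsilon}.$$
We follow Fouvry and Michel [FM]. By Weil's bound each term is at most $\tau(q)$. Let $\log z=\log y/(\log\log y)^2$, and write $q=q_1q_2$, where $q_1$ collects the primes $p\le z$.

By Rankin's trick, the terms with $q_1>y^{1/3}$ contribute
$$\ll y\log y\cdot y^{-1/(3\log z)}\prod_{p\le z}\big(1-p^{-1+1/\log z}\big)^{-2}\ll y/\log y.$$

For $q_1\le y^{1/3}$ use $S(b,1;q)=S(b\bar q_2^{\,2},1;q_1)\,S(b\bar q_1^{\,2},1;q_2)$, with Weil's bound for the second factor. By Shiu's theorem [Sh], the sum of $\tau(q_2)$ over the $q_2\le y/q_1$ that have no prime factor $\le z$ and lie in one reduced class modulo $q_1$ is
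$$\ll\frac{y(\log\log y)^4}{q_1\phi(q_1)\log y}.$$
These terms therefore contribute
$$\ll\frac{y(\log\log y)^4}{\log y}\sum_{q_1\le y}\frac{g(q_1)}{q_1},\qquad g(q)=\frac1{\phi(q)\sqrt q}\sum_{\substack{b\bmod q\\(b,q)=1}}|S(k^2b^2,1;q)|.$$
The function $g$ is multiplicative and $g\le\tau$. If $p\mid k$, then $g(p)=p^{-1/2}$. If $p\nmid k$, Katz's vertical Sato–Tate law for the family $S(b,b;p)$ (see [FM]) gives
$$g(p)=\frac2\pi\int_0^\pi|2\cos\theta|\sin^2\theta\,d\theta+o(1)=\frac8{3\pi}+o(1).$$
So the last sum is $\ll(\log y)^{8/(3\pi)+\varepsilon}$, uniformly in $k$. ∎

**Lemma 4.** *If $K\le T^2$, then $\Sigma\ll QK_1^{1/2}(T+K^{1+\varepsilon})$. Consequently $E\ll TK^{-1/2}+K^{1/2+\varepsilon}$.*

*Proof.* The group $\{\gamma\in G:b\equiv c\equiv0\ (N)\}$ is conjugate to $\Gamma_0(N^2)$. The stabilizer in it of the cusp $\gamma_0\infty$ is $\pm\gamma_0U_N\gamma_0^{-1}$, so every cusp is singular for every character modulo $N$. Detect $\gamma\equiv\gamma_0$ with these characters. For fixed $c$, the exponential sum over $\gamma$ in $\overline\Sigma$ becomes an average of Kloosterman sums $S_{\mathfrak{ab}}(k_0k^2,k_0;Nc)$ of level $N^2$ with nebentypus.

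We use the Kuznetsov formula and the Deshouillers–Iwaniec large sieve in the form of [Dr, Lemma 4.5 and Proposition 4.7]:
$$\sum_c\frac{S_{\mathfrak{ab}}(m,n;c)}c\,g\Big(\frac{4\pi\sqrt{mn}}c\Big)=\int\widetilde g(\varpi)\,\overline{\nu_{\varpi\mathfrak a}(m)}\,\nu_{\varpi\mathfrak b}(n)\,d\varpi,$$
$$\int_{|t|,\,l\le T}\Big|\sum_{n\asymp M}a_n\nu_{\varpi\mathfrak a}(n)\Big|^2d\varpi\ll(T^2+M^{1+\varepsilon})\sum|a_n|^2.$$
Here $\varpi$ runs over holomorphic forms of weight $l\ge2$, and over Maass forms and Eisenstein series of weight $\kappa\in\{0,1\}$ and spectral parameter $t$. The $\nu$ are normalized Fourier coefficients. The transform is $\widetilde g=\int\mathcal J(y)g(y)\,dy/y$, where $\mathcal J$ is a bounded multiple of
$$J_{l-1}\qquad\text{or}\qquad\Big(\frac t{1+|t|}\Big)^\kappa\,\frac{J_{2it}-(-1)^\kappa J_{-2it}}{\sinh\pi t}.$$

In our case the argument is $y=4\pi k_0k/(Nc)\asymp1/H$. Regard $\Omega$ as a function of $k/K_1$ and $Hy$, and separate the first variable by Fourier inversion. This costs $O(1)$ and leaves $g(y)=W(Hy)e(-Xy/4\pi)$ with $W$ a weight.

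Now insert the power series of the Bessel functions. For holomorphic forms and for $|t|\le1$, including exceptional $t$, integration by parts shows that the total contribution is negligible. For real $|t|\ge1$,
$$\mathcal J(y)=|t|^{-1/2}\sum_\pm y^{\pm2it}b_\pm(y,t),\qquad y^j\partial_y^jb_\pm\ll_j1.$$
So $\widetilde g\ll_A(T+|t|)^{-A}$ unless $|t|\asymp T$. In that range the second derivative test gives $\widetilde g\ll1/T$. By Cauchy–Schwarz and the large sieve,
$$\Sigma\ll QT^{-1}K_1^{1/2}(T+K^{1+\varepsilon})(T+K^{1/2+\varepsilon}).$$
This gives the first claim. The second follows from (8), since $\sum_{k_0\mid N^\infty}k_0^{-1/2}\ll1$. ∎

## 4. Bounds from $L$-functions

**Lemma 5.**

(a) $E\lessapprox HX^{1/3}Q^{-1/2}$.

(b) *If $Q\ge X^{2/3}$, then $E\lessapprox H^{5/6}$.*

(c) *Under $\mathrm H(\sigma_0)$, $E\lessapprox HQ^{\sigma_0-1}$.*

(d) *Under $\mathrm H(1/2)$, if $H\ge X^{3/5}$, then $E\ll(H/K)^{1/2}\mathcal L^{1/4+\varepsilon}$.*

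*Proof.* Part (a) follows from (2), (4) and the Weyl bound $L(\frac12+it,\chi_n)\ll(D_n(1+|t|))^{1/6+\varepsilon}$ [PY]. For (c), move the contour in (4) to $\Re s=\sigma_0+\varepsilon$. There Littlewood's classical argument gives $L(s,\chi_n)\ll(D_n|s|)^\varepsilon$.

Part (b) is Kaneko's argument [Ka]. Put $S_U(\chi)=\sum\chi(m)V(m/U)/m$. Heath-Brown's large sieve [HB, Corollary 3] states that
$$\sum_\chi\Big|\sum_{m\le M}a_m\chi(m)\Big|^2\ll(DM)^\varepsilon(D+M)M\max|a_m|^2,$$
where $\chi$ runs over the primitive real characters of conductor at most $D$. Each $\chi_n$ occurs for $O(\mathcal L)$ values of $n\le2X$, by Pell's equation. Applying the sieve to $S_U^3$ gives
$$\sum_{3\le n\le2X}|S_U(\chi_n)|^6\lessapprox1+X^2U^{-3}.$$
The same holds for $U\partial_US_U$, and hence for the supremum over a dyadic range of $U$. By (2), $|\mathcal Z_Q(n)|\lessapprox\sup_{b\ge1}b^{-1/2}|S_{Q/b}(\chi_n)|$. Thus $\sum|\mathcal Z_Q(n)|^6\lessapprox1+X^2Q^{-3}$, and Hölder's inequality gives (b).

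For (d), by (4) it suffices to prove
$$\sum_{n\in I}|\mathcal Z(\tfrac12+it,n)|\ll H\mathcal L^{1/4+O(\varepsilon)}(1+|t|)\tag{9}$$
for $|t|\le X$ and every interval $I\subset[X/2,2X]$ of length $H$. We use Soundararajan's method [So].

*A majorant.* Put $\mathcal L_2=\log\mathcal L$ and
$$\beta=\log\big(\min(\mathcal L,|t|^{-1})+\log(3+|t|)\big).$$
Then $0<\beta\le\mathcal L_2+1$. For $2\le y\le X$,
$$\sum_{p\le y}\frac{\cos(2t\log p)}p=\log\Big|\zeta\Big(1+\frac1{\log y}+2it\Big)\Big|+O(1)\le\beta+O(1).\tag{10}$$
Under $\mathrm H(1/2)$ we have, for the same $y$ (see [So] and [Ch, Theorem 2.1]),
$$\log|L(\tfrac12+it,\chi_n)|\le\Re\sum_{2\le m\le y}\frac{\Lambda(m)\chi_n(m)}{m^{1/2+1/\log y+it}\log m}\,\frac{\log(y/m)}{\log y}+O\Big(\frac{\mathcal L}{\log y}\Big).$$
By (10) and $\sum_{p\mid D_n}1/p\ll\log\mathcal L_2$, the proper prime powers contribute at most $\beta/2+O(\log\mathcal L_2)$.

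For odd $p$ put $\xi_p(n)=\big(\frac{n^2-4}p\big)+\frac1p$. This has mean zero modulo $p$, and it equals $\chi_n(p)+1/p$ unless $p\mid v_n$. So, for a suitable constant $C$ and all $2\le y\le X$,
$$\mathcal G(n):=\log|L(\tfrac12+it,\chi_n)|-\frac\beta2-C\log\big(\tau(v_n)\mathcal L_2\big)\le\sum_{2<p\le y}b_p\xi_p(n)+\frac{C\mathcal L}{\log y}.\tag{11}$$
The $b_p$ are real and independent of $n$, and $|b_p|\le|\cos(t\log p)|/\sqrt p$. By (10), $2\sum b_p^2\le s_0:=\mathcal L_2+\beta+C$. Taking $y=\mathcal L$ shows that $\mathcal G(n)\le O(\mathcal L/\mathcal L_2)$.

*Moments.* Let $Y=\sum b_p\xi_p$ be a subsum over primes $p\le z$, and let $s\ge\max(1,2\sum b_p^2)$. Over a complete period the $\xi_p$ are independent, and Hoeffding's lemma gives $\mathbb E\exp(uY)\le\exp(u^2s/4)$. Taking $u=\pm\sqrt{4k/s}$ gives $\mathbb EY^{2k}\le2(ks/\mathrm e)^k$.

The expansion of $Y^{2k}$ has at most $z^{2k}$ terms. Each is bounded by $1$ and has period at most $z^{2k}$. Hence
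$$\sum_{n\in I}Y(n)^{2k}\ll H(ks/\mathrm e)^k\qquad\text{if }z^k\le X^{1/20}.\tag{12}$$

*Large values.* For $\varepsilon\mathcal L_2\le v\ll\mathcal L/\mathcal L_2$, take $y=X^{C/(\varepsilon v)}$ and $z=y^{1/\mathcal L_2}$. If $\mathcal G(n)\ge v$, then in (11) one of two things happens.

- The primes $p\le z$ contribute at least $v_1=(1-2\varepsilon)v$. Here use (12) with $s=s_0$ and $k=\lfloor\min(v_1^2/s_0,3v)\rfloor$. This case occurs for $\ll H\mathrm e^{-k}$ values of $n$.
- The primes $z<p\le y$ contribute at least $\varepsilon v$. Here use (12) with $s\ll\log\mathcal L_2$ and $k=\lfloor\varepsilon v/(20C)\rfloor$. This case occurs for $\ll Hv^{-k/2}\ll H\mathrm e^{-3v}$ values of $n$.

Therefore $\#\{n\in I:\mathcal G(n)\ge v\}\ll H(\mathrm e^{-v_1^2/s_0}+\mathrm e^{-3v})$. Integrating in $v$ gives
$$\sum_{n\in I}\mathrm e^{(1+\varepsilon)\mathcal G(n)}\ll H\mathcal L^{O(\varepsilon)}\mathrm e^{s_0/4}.$$

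Let $v_\pm^2$ be the largest square dividing $n\pm2$. Then $v_n\mid2v_+v_-$, so for each fixed $A$,
$$\sum_{n\in I}\tau(v_n)^A\ll\sum_{d\ll\sqrt X}\tau(d)^{2A}\big(H/d^2+1\big)\ll H.$$
By (2) and Hölder's inequality, the left side of (9) is
$$\ll H\mathcal L^{1/4+O(\varepsilon)}\,\mathrm e^{3\beta/4}\,|\zeta(1+2it)|^{-1}.$$
Since $|\zeta(1+2it)|^{-1}\ll\min(|t|,\log(3+|t|))$, this proves (9). ∎

## 5. Proof of Theorem 1

There are $O(\mathcal L^2)$ pairs $(H,Q)$ in (5). If $H<X^{3/5}$, the geometric mean of Lemmas 3 and 5(c) gives $E\lessapprox X^{0.3}$. If $H\ge X^{3/5}$ and $K>T^{1/2}$, then $K>X^{0.16}$, and Lemma 5(d) gives $E\lessapprox X^{0.26}$.

In the remaining cases write $H=hX^{2/3}$. Lemmas 3, 4 and 5(d) give
$$X^{-1/3}E\ll\min\Big((hK)^{1/2}\mathcal L^{-\eta+\varepsilon},\ \ h^{-1}K^{-1/2},\ \ (h/K)^{1/2}\mathcal L^{1/4+\varepsilon}\Big).$$
Since $K\gg1$, the minimum is $O(\mathcal L^{-4})$ unless $\mathcal L^{-10}\le h\le\mathcal L^{10}$ and $K\le\mathcal L^{20}$. Only $O((\log\mathcal L)^2)$ pairs satisfy these conditions.

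For those pairs, take the geometric mean of the three bounds with weights $\frac12,\frac13,\frac16$. The powers of $h$ and $K$ cancel, leaving $\mathcal L^{1/24-\eta/2+\varepsilon}$. Since $\frac\eta2-\frac1{24}=\frac{11}{24}-\frac4{3\pi}$, Theorem 1 follows from (5). ∎

## 6. A bilinear estimate

In this section the parameters are free, but they and all cardinalities are at most $X^{O(1)}$. We first record a standard large sieve inequality.

**Lemma 6.** *Let $B(z)=\sum_ib_iW_i(z)e(\phi_i(z))$, with weights $W_i$ and real phases satisfying $\phi_i^{(r)}\ll_r\Xi$ for $r\ge1$. Suppose there are reals $t_i$ such that, whenever $|t_i-t_j|>X^\varepsilon$,*
$$|\phi_i'-\phi_j'|\asymp|t_i-t_j|,\qquad\phi_i^{(r)}-\phi_j^{(r)}\ll_r|t_i-t_j|\quad(r\ge2).$$
*If $M\ge1$ and $z$ runs over a set with spacing $\gg1/M$, then*
$$\sum_z|B(z)|^2\ll(M+\Xi)\sum_{|t_i-t_j|\le X^\varepsilon}|b_ib_j|.$$

*Proof.* With $\Delta=M+\Xi$, Sobolev's inequality gives
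$$\sum_z|B(z)|^2\ll\Delta\int\big(|B|^2+|B'/\Delta|^2\big).\tag{13}$$
The function $B'/\Delta$ has the same form as $B$. Expand the squares and integrate by parts. ∎

Given $C,K\ge1$, let $\mathcal W$ be the set of pairs
$$w=(s,y)=\Big(\frac d{Nc},\ \sqrt{\frac{kC}{cK}}\Big),\qquad c\asymp C,\quad k\asymp K,\quad d\in\mathbb Z,\quad(c,d)=1.$$
Let $\mathcal W_0$ be the subset with $0\le s<1$. Put $p(y,y')=(y-y')(y^3-y'^3)$.

**Lemma 7.** *Fix $\delta>0$. Let $\Theta>0$, $M=\Theta C^2$ and $\nu=MR/T$. Assume*
$$X^\delta\le\nu\le R^{3/5},\qquad R\le K\le TX^{-\delta},\qquad K^2\ll\nu T.$$
*Let $s_*\in\mathbb R$, and write $\sigma=(s-s'-s_*)/\Theta$. For bounded coefficients $\alpha,\alpha'$ and a weight $W$, put*
$$\mathcal S=\sum_{w\in\mathcal W}\sum_{w'\in\mathcal W_0}\alpha_w\alpha'_{w'}W(\sigma,y,y')\,e\Big(\frac{T(y-y')}{\sqrt\sigma}\pm\frac{R\,p(y,y')}\sigma\Big).$$
*Then $\mathcal S\lessapprox(1+\Theta)KC^2\,T\,\nu^{5/8}R^{-3/8}$.*

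*Proof.* **Step 1: Cauchy–Schwarz.** Put $\ell=(R\nu)^{-1/4}$, so that $\ell R\ge\nu$. Split the range of $y'$ into $O(1/\ell)$ blocks of length $\ell$. Let $A(s,y)$ be the sum over the $w'$ in one block.

Only $O((1+\Theta)KC^2)$ points $w$ contribute. For fixed $s$, the values of $y$ have spacing $\gg1/K\ge1/T$. By Cauchy–Schwarz and (13) in the variable $y$,
$$|\mathcal S|^2\ll\ell^{-1}(1+\Theta)KC^2\,T\,\mathcal I,\qquad\mathcal I=\sum_{\text{blocks}}\sum_s\int|A(s,y)|^2\,dy,$$
possibly with a different weight in $A$. Since $TM/\ell=T^2\nu^{5/4}R^{-3/4}$, it suffices to prove
$$\mathcal I\lessapprox(1+\Theta)KC^2M.\tag{14}$$

Expand $|A|^2$ as a sum over $(s_1,y_1)$ and $(s_2,y_2)$, with corresponding values $\sigma_1,\sigma_2$. For fixed $s_1$, the variable $\sigma_1$ takes $O(M)$ values, with spacing $\gg1/M$. Note that $p_{yy'}=-3(y^2+y'^2)$ and $p_{yyy'}=-6y$ do not vanish.

**Step 2: the terms $s_1=s_2$.** The $y$-integral is negligible unless $|y_1-y_2|\le X^\varepsilon/R$. So, at a cost $X^\varepsilon$, we may replace the blocks by sub-blocks of length $1/R$.

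Fix $s_1$, $y$ and a sub-block, and factor out the phase at an endpoint of the sub-block. Apply Lemma 6 in $\sigma_1$, with $t_i=Ty'$ and $\Xi=T/R\le M$. The $t_i$ have spacing $\gg T/K\ge X^\delta$, so only the diagonal remains. These terms contribute $\lessapprox KC^2M$ in total.

**Step 3: the terms $s_1\ne s_2$.** Restrict to a dyadic range $T|\sigma_1-\sigma_2|\asymp Z$. Then
$$Z\gg T/M=R/\nu\ge\max(1/\ell,\ X^{2\delta/3}).$$
Put $\xi=y_1-y_2$. The $y$-derivative of the phase is a sum of two terms, of sizes $Z$ and $R|\xi|$. So the integral is negligible unless $|\xi|\asymp Z/R$. In particular $Z\ll\ell R$.

Fix $s_1,s_2$ and the sign of $\xi$. The phase has the form
$$-T\xi\sigma_1^{-1/2}+Z\chi(y;\sigma_1,R|\xi|/Z,y_2),$$
where $\chi$ has bounded derivatives. Also $|\chi_{yy}|\gg1$, because
$$Z\chi_{yy}=\mp6Ry\xi/\sigma_1+O(RZ/T).$$
By stationary phase the $y$-integral equals
$$Z^{-1/2}\,W_1\cdot e\big(-T\xi\sigma_1^{-1/2}+Z\vartheta(\sigma_1,R|\xi|/Z,y_2)\big).$$

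Split each block into intervals of length at most $1/Z$. A *cell* is a pair $(s_1,s_2)$ together with one of these $O(Z)$ intervals, in which $y_2$ is required to lie. For two points $(y_1,y_2)$ and $(y_3,y_4)$ of a cell, with differences $\xi$ and $\xi'$, all $\sigma_1$-derivatives of $Z\vartheta$ differ by $O(1+R|\xi-\xi'|)$. Thus Lemma 6 applies in $\sigma_1$, with $t_i=T\xi$ and $M+\Xi\ll\ell T$. By Cauchy–Schwarz over $s$, the cell contributes
$$\ll Z^{-1/2}(M\ell T\,\mathcal N)^{1/2}.\tag{15}$$
Here $\mathcal N$ counts the pairs of points of the cell with
$$|y_1-y_2-y_3+y_4|\le X^\varepsilon/T.\tag{16}$$

**Step 4: counting.** Write $s_i=d_i/(Nc_i)$ and $D=MZ/T$, so that $D\ll\ell\nu$. Then $0<|d_1c_2-d_2c_1|\ll D$. This determinant is divisible by $g=(c_1,c_2)$, and each value arises from $O(g)$ pairs $(d_1,d_2)$. So each pair $(c_1,c_2)$ gives $O(D)$ pairs $(s_1,s_2)$, and none unless $g\ll D$. In particular there are $O(C^2DZ)$ cells.

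We now bound $\sum\mathcal N$ over all cells. Let $y_i$ correspond to the integer $k_i$. The denominator is $c_1$ for $y_1,y_3$ and $c_2$ for $y_2,y_4$.

If $k_2=k_4$, then (16) forces $k_1=k_3$. These solutions contribute $O(C^2D\,\ell K^2)$.

Otherwise let $h=k_2-k_4$, so that $0<|h|\ll K/Z$. Put $\epsilon_h=X^\varepsilon K/(T|h|)$. Then (16) says that
$$\frac{y_1-y_3}{y_2-y_4}=\sqrt{\frac{c_2}{c_1}}\cdot\frac{\sqrt{k_1}-\sqrt{k_3}}{\sqrt{k_2}-\sqrt{k_4}}=1+O(\epsilon_h).\tag{17}$$
Since $y_1/y_2$ and $y_3/y_4$ are $1+O(Z/R)$, it follows that
$$\frac{k_1-k_3}h=\frac{c_1}{c_2}\cdot\frac{y_1^2-y_3^2}{y_2^2-y_4^2}=\frac{k_1}{k_2}+O(Z/R+\epsilon_h).$$
So $k_1,k_2,h$ leave $O(1+|h|Z/R)$ choices for $k_3$.

Given all four $k_i$, (17) confines $c_1/c_2$ to an interval of length $O(\epsilon_h)$. By the spacing of reduced fractions, the number of pairs $(c_1,c_2)$ is
$$\ll\sum_{g\ll D}\big(1+\epsilon_hC^2/g^2\big)\ll(1+\Theta)\epsilon_hC^2.$$
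Here we used $D=\Theta C^2Z/T$ and $\epsilon_h\gg Z/T$. As $K\ge R$, the solutions with $h\ne0$ contribute
$$\ll(1+\Theta)C^2DK^2\sum_{0<|h|\ll K/Z}\Big(1+\frac{|h|Z}R\Big)\epsilon_h\lessapprox(1+\Theta)C^2DK^2\,\frac{K^2}{TR}.$$
Since $K^2/(TR)\ll\nu/R\le\ell$, we have shown that $\sum\mathcal N\lessapprox(1+\Theta)C^2D\,\ell K^2$.

Finally, sum (15) over the cells by Cauchy–Schwarz. The result is
$$\lessapprox(1+\Theta)(MT)^{1/2}\ell\,C^2DK\ll(1+\Theta)KC^2M\cdot\ell^2(R\nu)^{1/2}.$$
By the choice of $\ell$, this proves (14). ∎

## 7. Beyond the Weil and spectral bounds

**Proposition 8.** *Let $X^{0.45}\le H\le X^{0.49}$ and $Y=(T/H)^{1/9}$. If $Y^8\le K^2/T\le Y^{10}$, then*
$$|E|^2\lessapprox HT^{1/2}Y^4=X^{17/18}H^{-7/18}.$$

The proof factors $\gamma=\gamma_1\gamma_2$ by a smooth Farey dissection. The dissection is akin to the Duke–Friedlander–Iwaniec delta symbol. Factoring group elements to create bilinear forms is familiar from the work of Bourgain and Kontorovich.

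*Proof.* The hypotheses give $Y\ge X^{1/450}$ and $T\ge Y^{49}$. Put
$$Q_1=T^{1/2}Y^{-4},\qquad Q_2=Q/Q_1=KT^{1/2}Y^{-5},\qquad\text{so that}\quad T/Y\le Q_2\le T.$$
By (8) it suffices to show that
$$|\Sigma|^2\lessapprox KQ^2\,TQ_2.\tag{18}$$
For $k_0>Y$ this follows from Lemma 4. So assume $k_0\le Y$, and put $\nu=KK_1/T$. Then
$$Y^7\le\nu\le Y^{10},\qquad Y^{27}\le K_1\le T^{2/3},\qquad K_1^2\le\nu T.\tag{19}$$

**Step 1: factorization.** The function $h(v)=(2\pi|v|^2-1)\mathrm e^{-\pi|v|^2}$ on $\mathbb R^2$ satisfies $\widehat h=-h$. The dual of a planar lattice of covolume $1$ is a rotation of that lattice. So Poisson summation gives $\sum_{v\ne0}h(v)=1$ on every such lattice.

Put $h_*(v)=\sum_{l\ge1}h(lv)$. The integral of $h$ along any line through $0$ vanishes, so Poisson summation in $l$ shows that $h_*$ extends to a Schwartz function. Its sum over the primitive vectors of the lattice is $1$.

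Write $\gamma=\gamma_1\gamma_2$, where $\gamma_i$ has entries $a_i,b_i,c_i,d_i$. Then $c_2=a_1c-ac_1$. The vectors $(c_1/Q_1,\ c_2Q_1/c)$ with $(a_1,c_1)\in\mathbb Z^2$ form a lattice of covolume $1$. Hence
$$\sum_{\gamma_1\in G/U_1}h_*\big(c_1/Q_1,\ c_2Q_1/c\big)=1.$$
Insert this identity in $\Sigma$. Terms with $|c_1|>Q_1X^\varepsilon$ or $|c_2|>Q_2X^\varepsilon$ are negligible, and these include all terms with $c_1c_2=0$.

Put $s_1=d_1/(Nc_1)$ and $s_2=a_2/(Nc_2)$. Matrix multiplication gives $c=Nc_1c_2(s_1+s_2)$ and
$$\frac{kX-k^2a-d}c=\frac Ac-\frac{k^2a_1}{c_1}-\frac{d_2}{c_2},\qquad A=kX+\frac{k^2c_2}{c_1}+\frac{c_1}{c_2}.$$
Up to a factor $1/N$, the sum now runs over $\gamma_1\in U_N\backslash G/U_N$ and $\gamma_2\in G/U_N$. Fix the classes of $\gamma_1,\gamma_2$ modulo $N$, the signs of $c_1,c_2$, and smooth dyadic ranges $|c_i|\asymp C_i=\theta_iQ_i$, where $\theta_i\lessapprox1$. Call the resulting piece $\Sigma'$.

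Left translation of $\gamma_2$ by $U_N$ shifts $s_2$ by integers. Poisson summation over these shifts turns the factors depending on $c$ into
$$\frac1{N|c_1c_2|}\sum_{r\in\mathbb Z}e\big(r(s_1+s_2)\big)\int\Omega\,h_*\;e\Big(\frac{k_0A}{Nc}-\frac{rc}{Nc_1c_2}\Big)dc.$$
Set
$$P=T\theta_1\theta_2,\quad t=\frac{|r|}P,\quad z=\frac{|c_2|}{C_2},\quad u=\sqrt{t/z},\quad y=\sqrt{\frac{kC_1}{K_1|c_1|}},\quad\kappa=\operatorname{sgn}(c_1c_2)\frac{K_1C_2}{C_1X}.$$
Then $A=kX\big(1+\kappa y^2z+(\kappa X^2y^2z)^{-1}\big)$. We have $|\kappa|\lessapprox K/H\le Y^{-10}$ and $(|\kappa|X^2)^{-1}\ll1/T$.

So the integral is negligible unless $rc_1c_2<0$ and $t\asymp1$. In that case stationary phase evaluates it as $QT^{-1/2}e(\phi)$ times a weight in $(t,z,k/K_1,|c_1|/C_1)$, where
$$\phi=T_1yu\big(1+\kappa y^2z+(\kappa X^2y^2z)^{-1}\big)^{1/2},\qquad T_1=2T/N.$$

Separate the variables in the weight by Fourier inversion. After changing signs if necessary, we are left with
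$$\frac{T^{1/2}}P\sum_{r\asymp P}\sum_{c_2\asymp C_2}\beta(r,c_2)F(r,c_2),\qquad F=\sum_{w=(s,y)\in\mathcal W_0}\alpha_w\,e(rs+\phi).$$
Here $\mathcal W_0$ is formed with the parameters $C_1,K_1$, and $\alpha_w\ll1$. The factor $\beta$ is, up to a bounded multiple, a sum of $e(ra_2/Nc_2)$ over $a_2\bmod Nc_2$ with bounded coefficients. Parseval's identity gives $\sum|\beta|^2\ll C_2^2(P+C_2)$. By Cauchy–Schwarz,
$$|\Sigma'|^2\ll\frac{Q^2}{C_1^2}\cdot\frac{P+C_2}T\cdot\mathcal M,\qquad\mathcal M=\sup_\alpha\sum_{r,c_2}|F(r,c_2)|^2.\tag{20}$$

**Step 2: the case $P\le T/Y$.** Group the terms of $F$ according to $i=(k,c_1)$, with coefficients $b_i(r)$. By Parseval's identity,
$$\sum_r|b_i(r)|^2\ll C_1(P+C_1)\ll C_1T/Y.$$
For each $r$, apply Lemma 6 in the variable $z$, with $t_i=Ty$ and $\Xi=T$. The pairs that survive satisfy $|kc_1'-k'c_1|\lessapprox K_1C_1/T\lessapprox Y$. By the divisor bound there are $\lessapprox K_1C_1Y$ of them. Hence $\mathcal M\lessapprox K_1C_1^2T^2$. Since $P+C_2\lessapprox Q_2$, (20) gives (18).

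**Step 3: the case $P>T/Y$.** Put $R=T_1\kappa/2$. Since $\theta_1\theta_2>1/Y$,
$$|R|\asymp\nu P/C_1^2=\nu Y^8\theta_2/\theta_1,\qquad\nu Y^7\lessapprox|R|\lessapprox Y^{19}.\tag{21}$$
As $R^2\ll T$, Taylor's theorem gives $\phi=T_1yu+Ry^3t/u$ plus a function with bounded derivatives. We absorb that function into the weight before separating variables.

Majorize the range of summation in $\mathcal M$ by $W(t)W(u)$, for a weight $W\ge0$. Apply Poisson summation in $c_2$, substitute $c_2=C_2t/u^2$, and then apply Poisson summation in $r$. For fixed $u$ the phase is linear in $r$. The dual variable of $r$ extends $w$ from $\mathcal W_0$ to $\mathcal W$, with $\alpha_w$ periodic in $s$. The majorant becomes $\sum_{j\in\mathbb Z}\mathcal M_j$, where
$$\mathcal M_j=2PC_2\sum_{w\in\mathcal W}\sum_{w'\in\mathcal W_0}\alpha_w\overline{\alpha_{w'}}\int g(v)\,e\big(T_1(y-y')u\big)\,W(u)\frac{du}{u^3},$$
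$$v=P(s-s')+\frac{R(y^3-y'^3)}u-\frac J{u^2},\qquad J=jC_2,\qquad g(v)=\int tW(t)e(tv)\,dt.$$
We have $\mathcal M_{-j}=\overline{\mathcal M_j}$. Integration by parts in $c_2$ shows that the terms with $|J|>TX^\varepsilon$ are negligible.

*The term $j=0$.* Integration by parts in $u$ forces $|y-y'|\lessapprox1/T$. The decay of $g$ then forces $|s-s'|\lessapprox1/P$. Since $P/C_1^2\gtrapprox Y^7$ and $K_1\le T^{2/3}$, only $w=w'$ remains. So $\mathcal M_0\ll PC_2K_1C_1^2$.

*The terms $j\ge1$.* Put $R_j=T_1|R|/(2J)$. Since $\theta_2T/Y\le J\lessapprox T$, (21) gives
$$\nu Y^7\lessapprox R_j\lessapprox Y^{20}.\tag{22}$$
We have $dv/du\asymp J$, so we may take $v$ as the variable of integration. Put
$$\sigma=\frac{P(s-s')-v}J,\qquad b=\frac{R(y^3-y'^3)}J.$$
Then $u^{-2}-bu^{-1}=\sigma$, so
$$u=\frac{\sqrt{\sigma+b^2/4}-b/2}\sigma=\sigma^{-1/2}-\frac b{2\sigma}+O(b^2).$$
The remainder contributes to the phase a function whose derivatives are $\ll R_j^2/T\ll1$, and we absorb it into the weight.

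For each fixed $v$, the double sum is now $J^{-1}$ times a sum $\mathcal S$ of Lemma 7. Its parameters are $C_1,K_1,T_1,R_j$ and $\Theta=J/P\lessapprox T/P$, and $\Theta C_1^2R_j/T_1\asymp\nu$. The hypotheses of the lemma follow from (19) and (22), because $\nu^{5/3}\le\nu Y^{20/3}$. As $g$ is integrable,
$$\mathcal M_j\lessapprox C_2K_1C_1^2\,T\,(T/J)^{5/8}\,\nu^{5/8}|R|^{-3/8}.$$

Summing over $j\lessapprox T/C_2$ and using (21), we obtain
$$\mathcal M\lessapprox K_1C_1^2\Big(PC_2+T^2\nu^{1/4}Y^{-3}(\theta_1/\theta_2)^{3/8}\Big).$$
Since $(P+C_2)/T\lessapprox\theta_2$, (20) yields
$$|\Sigma'|^2\lessapprox K_1Q^2\big(TQ_2+T^2\nu^{1/4}Y^{-3}\big).$$
Finally, $K^2/T\ge\max(\nu,Y^8)$ implies $\nu^{1/4}Y^{-3}\le(K^2/T)^{1/2}Y^{-5}=Q_2/T$. This proves (18). ∎

## 8. Proof of Theorem 2

Put $\alpha=17/(57-14\sigma_0)$. For the unconditional statement, set $\sigma_0=9/10$ in this formula without assuming $\mathrm H(9/10)$; then $\alpha=85/222$. In all cases $\alpha\ge17/45$.

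By (5) it suffices to show that $E\lessapprox X^\alpha$ for every pair $(H,Q)$. This gives the exponent $(1+\alpha)/2$, which is the one stated.

If $K>X^{0.64}$, Lemma 5(a) gives $E\lessapprox X^{0.36}$. Otherwise $K\le T^2$, and Lemmas 3 and 4 give
$$E\lessapprox\min\big((HK)^{1/2},\ TK^{-1/2}\big)+X^{0.32}.\tag{23}$$
Put $H_1=X^{(3-2\sigma_0)\alpha}$, which lies in $[X^{0.45},X^{0.49}]$. There are three ranges.

**The range $H\le H_1$.** If $Q\le X^{2\alpha}$, use Lemma 3. If $Q>X^{2\alpha}$, Lemma 5(c) gives $E\lessapprox H_1X^{2\alpha(\sigma_0-1)}=X^\alpha$. In the unconditional case use Lemma 5(b) instead, which gives $E\lessapprox H_1^{5/6}=X^\alpha$.

**The range $H_1<H\le X^{0.49}$.** If $Y^8\le K^2/T\le Y^{10}$, use Proposition 8. Otherwise the square of the minimum in (23) is at most $HT^{1/2}Y^4$. In both cases
$$E\lessapprox X^{17/36}H_1^{-7/36}=X^\alpha.$$

**The range $H>X^{0.49}$.** The geometric mean of the two terms in the minimum in (23) is $X^{1/2}H^{-1/4}\le X^{0.3775}<X^{17/45}$. ∎
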